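\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\DeclareMathOperator{\re}{Re}

\title{Strong differential transcendence and first-order difference equations:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020 Bostan, Di Vizio and Raschel used difference Galois theory to show that a formal Laurent series $w$ satisfying $w(t/(1+t))=aw+f$, with $a$ and $f$ rational, is either rational or differentially transcendental over the field of meromorphic germs at $0$. We give a short, self-contained proof that uses no Galois theory. When $a$ is constant, it suffices to inspect the terms of the two highest degrees in a minimal differential equation for $w$. Two partial derivatives of the same equation reduce the general case to this one.
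\end{abstract}

\section{Introduction}

Let $\C(\{t\})$ denote the field of germs of meromorphic functions at $0$. Following \cite{BDR}, a series $w\in\C((t))$ is called \emph{strongly differentially transcendental} if $w,w',w'',\dots$ are algebraically independent over $\C(\{t\})$. This note gives an elementary proof that the non-rational solutions of certain first-order difference equations all have this property.

\subsection*{State of the art}

The subject begins with H\"older's theorem \cite{Holder} that the gamma function satisfies no algebraic differential equation over the rational functions. Over that same field, the formal solutions of
\begin{equation}\label{eq:intro}
w\Big(\frac{t}{1+t}\Big)=a(t)\,w(t)+f(t),\qquad a,f\in\C(t),\quad a\neq0,
\end{equation}
are rational or differentially transcendental, by a theorem of Nishioka \cite[Thm.~2]{Nishioka}, which we know through the accounts in \cite{BDR,DFM}. Adamczewski, Dreyfus and Hardouin \cite{ADH} extended this dichotomy to linear equations of any order. Di Vizio, Fernandes and Mishna \cite{DFM} studied first-order equations for other rational substitutions. Both extensions rest on Galois theory and concern the base field $\C(t)$.

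The larger base field $\C(\{t\})$ appears in the work of Klazar \cite{Klazar}. He proved the strong differential transcendence of the ordinary generating function of the Bell numbers, which solves \eqref{eq:intro} with $a=t$ and $f=1$. Bostan, Di Vizio and Raschel then settled the general case, and applied it to many combinatorial series.

\subsection*{Main result}

\begin{theorem}[{\cite[Thm.~3 and \S4]{BDR}}]\label{thm:intro}
Let $h$ be a homography with exactly one fixed point $t_0$, and let $a,f\in\C(t)$ with $a\neq0$. Let $w$ be a formal Laurent series at $t_0$ such that $w\circ h=aw+f$. If $w$ is not rational, then it is differentially transcendental over the field of germs of meromorphic functions at $t_0$.
\end{theorem}

Series in $\C((t))$ correspond to $t_0=0$. In \cite[Thm.~3]{BDR} the homography is written $\frac{\beta+\alpha t}{\delta+\gamma t}$ with $(\delta-\alpha)^2+4\beta\gamma=0$, and $f\neq0$. That condition also allows $h$ to be the identity, but then $(1-a)w=f$ has no non-rational solution. The version over other fields of constants given in \cite[\S4]{BDR} is covered by Corollary~\ref{cor:main} below.

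The only earlier proof of Theorem~\ref{thm:intro} that we know is the original one. It relies on Picard--Vessiot rings and their parameterized version, on the Galois correspondence, and on the dimension theorem for the Galois group. With these tools it transfers differential transcendence from a solution of the homogeneous equation to $w$. It then treats the remaining equations by adjoining an exponential, with a separate reduction for roots of unity.

Our proof stays inside the field of formal Laurent series and never solves the homogeneous equation. Its prerequisites are partial fractions, transcendence degree, and the fact that a meromorphic function on the Riemann sphere is rational. In the variable $x=1/t$, the substitution in \eqref{eq:intro} becomes $x\mapsto x+1$. The key observation (Proposition~\ref{prop:log}) is that a non-rational, differentially algebraic solution $w$ yields, by an explicit formula, a differentially algebraic series $u$ with
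\[
u(x+1)=u(x)+a'(x)/a(x).
\]
The coefficient of this equation is constant. So one statement about constant coefficients (Proposition~\ref{prop:constant}) can be used twice: for $u$, to show that $a$ may be taken constant, and then for $w$.

Most of the ingredients are classical, and we claim no novelty for them.
\begin{itemize}
\item Comparing a minimal differential equation with its shift is the method of H\"older and Ostrowski \cite{Holder,Ostrowski}. Klazar's proof belongs to the same tradition.
\item Relations such as \eqref{eq:telescoper} are obtained by Galois theory in \cite{Hardouin,HS,BDR}, where the equation for $u$ also occurs, as that of the logarithmic derivative of a homogeneous solution. Reading a telescoping relation from the two top degrees of a polynomial is familiar from symbolic summation \cite{Karr}.
\item Moving poles by integers and looking at the extreme ones goes back at least to Abramov \cite{Abramov}, and is used in \cite{HS,BDR}. Lemma~\ref{lem:convergent} and the constancy of invariant series are in \cite{BDR}; we reprove them.
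\item Linearizing a differential equation along a solution is a standard device. See \cite{WZ} for a recent use over $\C(\{t\})$, combined with Borel summation.
\end{itemize}
Our contribution is the reduction through Proposition~\ref{prop:log}, which takes the place of the Galois theoretic transfer and of the case analysis that follows it.

\subsection*{Content of the paper}

Section~\ref{sec:setting} fixes the notation and contains two rationality lemmas. In Section~\ref{sec:minimal} we derive both propositions from one polynomial identity. Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:intro}.

\section{Difference equations at infinity: setting and two lemmas}\label{sec:setting}

We work with the fields of rational functions, of convergent Laurent series and of formal Laurent series at $x=\infty$:
\[
\K_0:=\C(x)\ \subset\ \K:=\C(\{1/x\})\ \subset\ \F:=\C((1/x)).
\]
The shift $\tau:y(x)\mapsto y(x+1)$ is an automorphism of each of them, and commutes with the derivation $y\mapsto y'=dy/dx$. We study the equation
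\begin{equation}\label{eq:main}
\tau(y)=ay+f,\qquad a,f\in\K_0,\quad a\neq0.
\end{equation}
From now on, \emph{D-algebraic} means differentially algebraic over $\K$. Zeros and poles of rational functions are always taken in $\C$. We set
\[
S:=\{x\in\C: 0\le\re x<1\}.
\]

\begin{lemma}\label{lem:polynomial}
Let $c\in\C$ and $y\in\F$. If $\tau(y)-cy\in\C[x]$, then $y\in\C[x]$. In particular, $\tau(y)=y$ implies $y\in\C$.
\end{lemma}

\begin{proof}
Write $y=p+z$ with $p\in\C[x]$ and $z\in x^{-1}\C[[x^{-1}]]$. Both spaces are stable under $\tau$, so $\tau(z)=cz$. Suppose that $z$ is non-zero, with leading term $\lambda x^{-m}$. Then $\tau(z)-z$ has leading term $-m\lambda x^{-m-1}$, so it cannot equal $(c-1)z$. Hence $z=0$. The last assertion follows because a periodic polynomial is constant.
\end{proof}

\begin{lemma}\label{lem:convergent}
Every solution $g\in\K$ of \eqref{eq:main} lies in $\K_0$.
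\end{lemma}

\begin{proof}
Let $g$ converge for $|x|>R$. The formula $g(x)=\big(g(x+1)-f(x)\big)/a(x)$ continues $g$ meromorphically from the half-plane $\re x>R$ to $\re x>R-1$, then to $\re x>R-2$, and so on to all of $\C$. The continuation agrees with $g$ on the connected set $|x|>R$. It is therefore meromorphic on the Riemann sphere, hence rational.
\end{proof}

\section{Differential transcendence via a minimal equation}\label{sec:minimal}

\subsection{The minimal equation and its shift}\label{subsec:minimal}

Let $w\in\F$ be a D-algebraic solution of \eqref{eq:main}. Let $n\ge0$ be the least integer such that $w,\dots,w^{(n)}$ are algebraically dependent over $\K$. For $Q\in\K[Y_0,\dots,Y_n]$ we write $Q[w]:=Q(w,\dots,w^{(n)})$ and $\partial_kQ:=\partial Q/\partial Y_k$. We denote by $Q^\tau$ the result of applying $\tau$ to the coefficients of $Q$.

Order the monomials by total degree, and break ties lexicographically with $Y_n>\dots>Y_0$. Among the non-zero polynomials $P$ with $P[w]=0$, choose one whose leading monomial is smallest, and scale its leading coefficient to $1$. Let $d\geq1$ be its total degree.

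By the choice of $n$, the polynomial $\partial_nP$ is non-zero. Its degree is less than $d$, so
\[
s:=(\partial_nP)[w]\neq0 .
\]
Differentiating $P[w]=0$ gives $s\,w^{(n+1)}\in\K[w,\dots,w^{(n)}]$. Thus the field $\E:=\K(w,\dots,w^{(n)})$ is stable under differentiation. Since it has finite transcendence degree over $\K$, \emph{every element of $\E$ is D-algebraic}.

\begin{lemma}\label{lem:identity}
For $0\le k\le n$, set $Z_k:=f^{(k)}+\sum_{j=0}^k\binom kj a^{(k-j)}Y_j$. Then
\begin{equation}\label{eq:identity}
P^\tau(Z_0,\dots,Z_n)=a^d\,P(Y_0,\dots,Y_n).
\end{equation}
\end{lemma}

\begin{proof}
By Leibniz's rule, $Z_k[w]=(aw+f)^{(k)}=\tau(w^{(k)})$. So the left-hand side takes the value $\tau(P[w])=0$ at $w$. Moreover, $Z_k$ is $aY_k$ plus smaller terms, so the substitution turns each monomial $M$ into $a^{\deg M}M$ plus smaller terms. The two sides therefore have the same leading term, and both vanish at $w$. Their difference is zero by the minimality of $P$.
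\end{proof}

\subsection{Equations with a constant coefficient}

\begin{proposition}\label{prop:constant}
Suppose that $a\in\C\setminus\{0\}$ and that all the poles of $f$ lie in $S$. Then every D-algebraic solution $w\in\F$ of \eqref{eq:main} belongs to $\C[x]$.
\end{proposition}

\begin{proof}
Here $Z_k=aY_k+f^{(k)}$. Let $P_j$ be the homogeneous part of degree $j$ of $P$. In degree $d$, identity \eqref{eq:identity} reads $P_d^\tau=P_d$, so $P_d$ has coefficients in $\C$ by Lemma~\ref{lem:polynomial}. In degree $d-1$, after division by $a^{d-1}$, it reads
\[
P_{d-1}^\tau+\sum_{k=0}^n f^{(k)}\,\partial_kP_d=a\,P_{d-1}.
\]
Take a monomial that occurs in at least one $\partial_kP_d$, and compare its coefficients on both sides. We obtain $g\in\K$ and $\lambda_0,\dots,\lambda_n\in\C$, not all zero, such that
\begin{equation}\label{eq:telescoper}
\lambda_0f+\lambda_1f'+\dots+\lambda_nf^{(n)}=ag-\tau(g).
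\end{equation}
By Lemma~\ref{lem:convergent}, $g$ is rational. The left-hand side of \eqref{eq:telescoper} has exactly the same poles as $f$, because each differentiation raises the order of a pole by one.

Suppose that $g$ has poles. Let $\alpha$ be one with least real part, and $\beta$ one with greatest real part. Then $\alpha-1$ is a pole of $\tau(g)$ and not of $g$, while $\beta$ is a pole of $g$ and not of $\tau(g)$. By \eqref{eq:telescoper}, both $\alpha-1$ and $\beta$ are poles of $f$. Their real parts differ by at least $1$, so they cannot both lie in $S$, a contradiction.

Hence $g$ has no poles, and by \eqref{eq:telescoper} neither has $f$. So $f\in\C[x]$, and Lemma~\ref{lem:polynomial} gives $w\in\C[x]$.
\end{proof}

\subsection{From an arbitrary coefficient to a constant one}

\begin{proposition}\label{prop:log}
If \eqref{eq:main} has a D-algebraic solution $w\in\F\setminus\K_0$, then there is a D-algebraic $u\in\F$ such that
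\[
\tau(u)=u+\frac{a'}{a}.
\]
\end{proposition}

\begin{proof}
Set $r:=(\partial_{n-1}P)[w]$, with $r:=0$ if $n=0$. Differentiate \eqref{eq:identity} with respect to $Y_n$ and to $Y_{n-1}$, and evaluate at $w$. Among the $Z_k$, these variables occur only in $Z_n=aY_n+na'Y_{n-1}+\cdots$ and $Z_{n-1}=aY_{n-1}+\cdots$. We get
\[
a\,\tau(s)=a^ds,\qquad a\,\tau(r)+na'\,\tau(s)=a^dr,
\]
where the second equality is trivial if $n=0$. Take the logarithmic derivative of the first equality, and divide the second by the first:
\[
\tau\Big(\frac{s'}s\Big)=\frac{s'}s+(d-1)\frac{a'}a,
\qquad
\tau\Big(\frac rs\Big)=\frac rs-n\,\frac{a'}a .
\]
If $d=1$ and $n=0$, then $w\in\K$, hence $w\in\K_0$ by Lemma~\ref{lem:convergent}, which is excluded. So $d+n-1\neq0$, and
\[
u:=\frac{s'-r}{(d+n-1)\,s}
\]
satisfies the required equation. It is D-algebraic because it lies in $\E$.
\end{proof}

\begin{exa}
The generating function of the Bell numbers diverges, so it is not rational. It solves \eqref{eq:main} with $a=1/x$, for which $a'/a=-1/x$. But for every $u\in\F$, the coefficient of $1/x$ in $\tau(u)-u$ is zero. Klazar's theorem thus follows from Proposition~\ref{prop:log} alone.
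\end{exa}

\section{Main result: Rationality of the D-algebraic solutions}\label{sec:main}

\begin{theorem}\label{thm:main}
Every D-algebraic solution $w\in\F$ of \eqref{eq:main} lies in $\K_0$.
\end{theorem}

\begin{proof}
Suppose that $w\notin\K_0$. We may replace $w$ by $bw$ or by $w+b$, for any non-zero $b\in\K_0$. Indeed, these series are not rational, they are D-algebraic because they lie in $\E$, and they solve equations of the form \eqref{eq:main}.

\emph{Step 1: the coefficient $a$.} Passing to $bw$ multiplies $a$ by $\tau(b)/b$. With $b=(x-\alpha)^{\pm1}$, this moves any chosen zero or pole of $a$ by one unit, to the left or to the right as we wish. After finitely many moves, all the zeros and poles of $a$ lie in $S$, and so do the poles of $a'/a$. Proposition~\ref{prop:log} provides a D-algebraic $u\in\F$ with $\tau(u)=u+a'/a$. By Proposition~\ref{prop:constant}, $u$ is a polynomial. Hence $a'/a$ has no poles, and $a$ is a non-zero constant.

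\emph{Step 2: the term $f$.} Passing to $w+b$ with $b=\lambda(x-\alpha)^{-m}$ leaves $a$ unchanged and adds
\[
\frac{\lambda}{(x-\alpha+1)^m}-\frac{a\lambda}{(x-\alpha)^m}
\]
to $f$. This moves any chosen polar term in the partial fraction expansion of $f$ by one unit, to the left or to the right, up to a factor $a^{\pm1}$. After finitely many moves, all the poles of $f$ lie in $S$. By Proposition~\ref{prop:constant}, $w$ is a polynomial, a contradiction.
\end{proof}

Only a change of variable and an extension of scalars remain.

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:intro} holds. It remains true when $\C$ is replaced by an algebraically closed field $C$ of characteristic zero with an Archimedean absolute value.
\end{corollary}

\begin{proof}
Choose a homography $x=x(t)$ sending $t_0$ to $\infty$. In this coordinate $h$ fixes only $\infty$, so it is a non-trivial translation. After rescaling $x$, it is $x\mapsto x+1$. The rational functions, the meromorphic germs at $t_0$ and the formal Laurent series at $t_0$ become $\K_0$, $\K$ and $\F$. The derivations $d/dt$ and $d/dx$ differ by a non-zero rational factor, so they define the same D-algebraic series. Theorem~\ref{thm:intro} is therefore Theorem~\ref{thm:main}.

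Over $C$, the same change of variable reduces us to the shift. By Ostrowski's classification of Archimedean absolute values, $C$ embeds in $\C$ so that its absolute value is a positive power of the usual one. Hence $C(\{1/x\})\subset\K$. If a solution $w\in C((1/x))$ is differentially algebraic over $C(\{1/x\})$, Theorem~\ref{thm:main} gives $qw=p$ with $p,q\in\C[x]$ and $q\ne0$. Apply to the coefficients of this identity a $C$-linear form $\C\to C$ that does not vanish on the leading coefficient of $q$. This shows that $w\in C(x)$.
\end{proof}

\end{document}
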